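\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,titlesec}
\usepackage[parfill]{parskip}
\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\Oc}{\mathcal O}\newcommand{\Sc}{\mathcal S}\newcommand{\Ac}{\mathcal A}
\newcommand{\Wc}{\mathcal W}\newcommand{\Nc}{\mathcal N}\newcommand{\Fc}{\mathcal F}
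\newcommand{\Pc}{\mathcal P}\newcommand{\Qc}{\mathcal Q}
\newcommand{\nb}{\mathbf n}\newcommand{\mb}{\mathbf m}\newcommand{\one}{\mathbf 1}
\newcommand{\Et}{\widetilde E}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{N}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}\DeclareMathOperator{\re}{Re}

\title{\large Cusp forms as Kudla--Millson lifts of toric cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a rational quadratic space of dimension $2d$ and signature $(p,q)$, $p\ge q>0$, and let $T\subset\SO_V$ be a maximal torus of real rank $q$ coming from a number field. Branchereau proved that the Kudla--Millson lift of a toric cycle $C_\chi$ is a cusp form, restricted from a Hilbert modular form of weight one. We prove the converse for $d\ge15$: for each fixed $\chi$, every cusp form of weight $d$ with the appropriate central character is a lift of $C_\chi$. For $d\ge4$ and a fixed lattice, we show that the cycles of a single rational conjugate of $T$ give the whole cuspidal part of the lift. For unimodular lattices their lifts span $S_d(\SL_2(\Z))$.
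\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Toric cycles and forms of weight one}
Let $F$ be a totally real field of degree $d$, and let $E/F$ be a quadratic field extension with involution $x\mapsto\bar x$. Suppose that exactly $q>0$ real places of $F$ split in $E$, and let $\alpha\in F^\times$ be positive at the others. Then
\[
V=E,\qquad Q(x)=\Tr_{F/\Q}(\alpha x\bar x)
\]
is a quadratic space of signature $(p,q)=(2d-q,q)$. The elements of norm one form an anisotropic maximal torus $T\subset\SO_V$ of real rank $q$.

Let $\varphi$ be a Schwartz function on $V(\A_f)$, and let $Y$ be the locally symmetric space of $\SO_V$ at a level that fixes $\varphi$. Kudla and Millson \cite{KM} attach to $C\in H_q(Y,\C)$ a modular form $\Theta_\varphi(C)$ of weight $d$. For $n>0$ its $n$-th Fourier coefficient is the intersection number $\langle C,C_n(\varphi)\rangle$ with a special cycle.

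A character $\chi$ of $T(\Q)\backslash T(\A)$ is called \emph{odd} if it has finite order and is the sign character on each factor $\R^\times$ of $T(\R)$. Weighting the compact flats of $T$ by $\chi$ gives a cycle $C_\chi$ of dimension $q$. Our starting point is \cite[Theorems 1.1 and 1.2]{Br}.

\begin{thm*}[Branchereau]
The form $\Theta_\varphi(C_\chi)$ is cuspidal. It is obtained by restricting to the diagonal a Hilbert modular form over $F$ of parallel weight one, which belongs to the theta lift of $\chi$.
\end{thm*}

This leaves open which cusp forms occur. Branchereau relates that question to the span of the $C_\chi$ in homology \cite[Corollary 1.2.1]{Br}, but determines neither span.

The spanning results we know of concern small degree, and let the Hilbert form range over a family. For restrictions of Eisenstein series over varying real quadratic fields, see Yang \cite{Ya}, Li \cite{YL} and Branchereau \cite{Br2,Br3}. Bogo and Li \cite{BL} treat definite theta series over fields of degree $2$ and $3$. Injectivity theorems for the Kudla--Millson lift \cite{BF,MZ} do not single out cycles on which the lift is nonzero. For $\SL_m$, Avramidi and Nguyen-Phan \cite{AN} show that compact flats are nonzero in the homology of suitable covers.

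\subsection{Main result}
Let $S_d$ be the space of cusp forms of weight $d$ for all congruence subgroups. The group $\SL_2(\A_f)$ acts on it, and its centre $\prod_\ell\{\pm1\}$ decomposes $S_d$ into eigenspaces $S_d(\omega)$. This centre can also be viewed inside $T(\A_f)$ and $\A_f^\times$. It acts on $\Theta_\varphi(C_\chi)$ by $\omega_\chi=\chi\chi_V$, where $\chi_V$ is the discriminant character of $V$. We show that there is no other constraint.

\begin{thm}\label{A}
Let $d\ge15$. For every torus $T$ as above and every odd character $\chi$,
\[
\{\Theta_\varphi(C_\chi)\mid \varphi\in\Sc(V(\A_f))\}=S_d(\omega_\chi).
\]
\end{thm}

Thus each $f\in S_d(\omega_\chi)$ is a generating series of intersection numbers with $C_\chi$. It is also the diagonal restriction of a weight one form in the theta lift of this one character. There is no averaging over $F$, $E$ or $\chi$.

\subsection{Spans of diagonal restrictions at a fixed level}
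Now fix $\varphi$ and let $\chi$ vary, as in \cite[Section 1.3]{Br}. Let $H_T\subset H_q(Y,\C)$ be the span of the $C_\chi$, and put $S_T(\varphi)=\Theta_\varphi(H_T)$. Let $S_\varphi$ be the orthogonal projection to $S_d$ of the full image $\Theta_\varphi(H_q(Y,\C))$. Then $S_T(\varphi)\subset S_\varphi$.

\begin{thm}\label{B}
Let $d\ge4$. For every $T$ and $\varphi$ there is an $\SO_V(\Q)$-conjugate $T'$ of $T$ with $S_{T'}(\varphi)=S_\varphi$. If $\varphi=\one_{\widehat L}$ for an even unimodular lattice $L$, this space is $S_d(\SL_2(\Z))$.
\end{thm}

The kernel of $\Theta_\varphi$ is the space $H_{\rm cycle}^\perp$ of classes orthogonal to all $C_n(\varphi)$. Hence we obtain the following.

\begin{cor}
The classes in $H_q(Y,\C)$ with cuspidal lift are exactly those in $H_{T'}+H_{\rm cycle}^\perp$.
\end{cor}

In the unimodular case $d\equiv q\pmod 4$. So the case of interest there is even $q$, whereas \cite[Corollary 1.2.1]{Br} assumes $q$ odd. The conjugation in Theorem \ref{B} cannot be omitted in general; see Remark \ref{conj}.

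\begin{rmk}
Some lower bound on $d$ is needed in Theorem \ref{A}. For the norm form of an indefinite quaternion algebra ramified at $\ell$, no nonzero lift has level prime to $\ell$. We expect both theorems to hold for all $d\ge3$. We do not prove Theorem \ref{A} for $3\le d\le14$, nor Theorem \ref{B} for $d=3$.
\end{rmk}

\subsection{Examples}
If $E$ is generated by a Salem number of degree at least $30$, then $q=1$ and $Y$ is hyperbolic. Theorem \ref{A} produces all of $S_d(\omega_\chi)$ by intersecting weighted closed geodesics with totally geodesic hypersurfaces. If $L$ is even unimodular of signature $(20,4)$, Theorem \ref{B} gives, for each $T$, a cycle of a conjugate torus whose generating series is a nonzero multiple of Ramanujan's $\Delta$.

\subsection{Method}
We modify $\varphi$ at the primes dividing an auxiliary integer $N$, so that the first terms of the theta series come from the multiples of one vector $v$, or of its $T(\Q)$-orbit. The normalized Petersson product with a cusp form then approaches a Rankin--Selberg type integral, which can be made nonzero. The difficulty is to bound the other terms.

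For Theorem \ref{A} we use the arithmetic van der Corput method of Heath-Brown \cite{HB}; an archimedean analogue for binary forms is in \cite{Bl}. The local test vectors are wave packets, in the spirit of \cite{NV}. For Theorem \ref{B} we use Kneser neighbours, with moduli $N$ for which the units have very small image. Such moduli are familiar from the Carmichael function \cite{EPS} and from short periodic orbits \cite{AS}.

\section{Kudla--Millson theta correspondence for tori}

\subsection{Weil representation}\label{weil}
Put $e(z)=e^{2\pi iz}$ and $(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $\psi$ be the character of $\A_f/\widehat\Z$ with $\psi(b)=e(-b)$ for $b\in\Q$. We also write $\psi$ for its local components. Set $G=\SL_2(\A_f)$, $K=\SL_2(\widehat\Z)$, $\Nc=\{\nb(b)\}$, where
\[
\nb(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
\nb^-(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
\mb(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad
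\mathbf w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The Weil representation of $G$ on $\Sc=\Sc(V(\A_f))$ is given by
\[
\nb(b)\varphi(x)=\psi(bQ(x))\varphi(x),\qquad \mb(a)\varphi(x)=\chi_V(a)|a|^d\varphi(ax).
\]
The element $\mathbf w$ acts by the Fourier transform times a root of unity, whose local factor is $1$ where $V$ is split. This action commutes with the action $h\varphi(x)=\varphi(h^{-1}x)$ of $\SO_V(\A_f)$.

The action of $G$ on $S_d$ extends $\gamma f=f|_d\gamma^{-1}$, and is admissible and unitary. Writing $f=\sum_{n\in\Q_{>0}}a_n(f)e(n\tau)$, we have
\[
a_n(\nb(b)f)=\psi(nb)a_n(f),\qquad a_n(\mb(t)f)=t^{-d}a_{t^2n}(f)\quad(t\in\Q_{>0}).
\]
Define $r(g)\in\Q_{>0}$ by $g\in\Nc\,\mb(1/r(g))K$. The set $Kf$ is finite, so the bounds of Hecke and Deligne give, uniformly in $g$ and $n$,
\begin{equation}\label{coef}
a_n(gf)\ll n^{d/2},\qquad a_n(gf)\ll r(g)^{1/2}n^{d/2-1/4}.
\end{equation}

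Let $\Oc$ be the ring of integers of $E$, and put $\|x\|=\max_\sigma|\sigma x|$ over all embeddings $\sigma$. A nonzero element of an ideal $\mathfrak b$ satisfies $\|x\|^{2d}\ge\Nm\mathfrak b$. By packing, for all $R>0$ and $z\in V_\R$,
\begin{equation}\label{pack}
\#\{x\in\mathfrak b: 0<\|x\|\le R\}\ll\frac{R^{2d}}{\Nm\mathfrak b},\qquad
\#\{x\in\mathfrak b:\|x-z\|\le R\}\ll1+\frac{R^{2d}}{\Nm\mathfrak b}.
\end{equation}

Once a Schwartz function is fixed, we rescale the identification $V=E$ by a rational number so that its $K$-translates are supported in $\widehat\Oc$. Given also $f\in S_d$ and $v\in V$ with $Q(v)>0$, call an odd prime $\ell$ \emph{good} if it is unramified in $E$, the elements $\alpha$, $v$, $Q(v)$ are units at $\ell$, the Schwartz function has local factor $\one_{\Oc_\ell}$, and $\SL_2(\Z_\ell)$ fixes $f$. All large primes are good. We extend functions on $\Oc_\ell$ by zero.

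\subsection{The lift of a toric cycle}
Write $V_\R=(\R^{1,1})^q\oplus V_0$ and $Q(x)=\sum_ix_ix_i'+Q(x_0)$. Here $V_0$ is positive definite, and $x_i,x_i'$ are proportional to the real embeddings of $E$. The group $T(\R)^+$ is the product of $A=\R_{>0}^q$ and a compact group. Put
\[
\phi(x)=e^{-2\pi Q(x_0)}\prod_{i=1}^q(x_i+x_i')e^{-\pi(x_i^2+x_i'^2)},\qquad
s(x)=\prod_{i=1}^q\frac{\sgn x_i+\sgn x_i'}2 .
\]
The Kudla--Millson form restricts on the flat of $T$ to a nonzero multiple of $\phi(a^{-1}x)\,d^\times a$; see \cite[Section 3.5]{Br}.

Let $U\simeq\Z^q$ have finite index in $T(\Q)^+\cap\Oc^\times$ and fix $\varphi$. With $y=\operatorname{Im}\tau$, the lift of the corresponding flat is a nonzero multiple of
\begin{equation}\label{theta}
\begin{split}
\theta_U(\varphi)(\tau)&=\int_{T(\R)^+/U}\sum_{x\in V}\varphi(x)\,\phi(\sqrt y\,a^{-1}x)\,e(Q(x)\re\tau)\,d^\times a\\
&=\sum_{x\in V/U}s(x)\varphi(x)e(Q(x)\tau).
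\end{split}
\end{equation}
The second line follows by unfolding and taking $x_i/a_i-a_ix_i'$ as variables. By the modularity of the theta kernel, $\theta_U\colon\Sc^U\to S_d$ is $G$-equivariant. Since $T(\R)^+/U$ is compact, every class with $s(x)\ne0$ has a representative with $\|x\|^2\asymp Q(x)$. We always use such representatives.

Take $U=T(\Q)^+\cap K_T$, where $K_T\subset T(\A_f)$ is a small open compact subgroup fixing $\varphi$ and contained in $\ker\chi$. Let $t$ run over representatives of $\mathcal C_T=T(\Q)^+\backslash T(\A_f)/K_T$. By the definition of $C_\chi$, the form $\Theta_\varphi(C_\chi)$ is a nonzero multiple of $\theta_U(\varphi_\chi)$, where $\varphi_\chi=\sum_t\chi(t)\,t\varphi$.

For $\gamma\in T(\Q)$ we have $s(\gamma x)=\chi_\infty(\gamma)s(x)$. Hence, for $v\neq0$ and a constant $c>0$ depending only on $K_T$,
\begin{equation}\label{orbit}
\sum_{x\in T(\Q)v/U}s(x)\varphi_\chi(x)=c\,s(v)W_v(\varphi),\qquad W_v(\varphi)=\int_{T(\A_f)}\chi(t)\varphi(t^{-1}v)\,dt.
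\end{equation}
So $\varphi\mapsto c^{-1}\theta_U(\varphi_\chi)$ is a linear $G$-map on all of $\Sc$. In particular, the left side of Theorem \ref{A} is a $G$-stable subspace of $S_d(\omega_\chi)$.

The same transformation rule shows that only odd characters occur in the Fourier expansion of $t\mapsto\theta_U(t\varphi)$ on $\mathcal C_T$. Therefore, for $\gamma\in\SO_V(\Q)$,
\begin{equation}\label{ST}
S_T(\varphi)=\Span\{\theta_U(t\varphi)\mid t\in T(\A_f)\},\qquad S_{\gamma^{-1}T\gamma}(\varphi)=S_T(\gamma\varphi).
\end{equation}

\subsection{Petersson products}
From now on $d\geq 4$. For $N\ge1$ let
\[
K_N=\left\{\begin{pmatrix}a&b/N\\Nc&a'\end{pmatrix}\ \middle|\ \begin{pmatrix}a&b\\c&a'\end{pmatrix}\in K\right\},
\]
with Haar probability measure. Its rational points have the fundamental domain $\Fc_N=N^{-1}\Fc$, where $\Fc$ is the standard one for $\SL_2(\Z)$. For $\Omega\subset K_N$ put
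\[
\langle h,f\rangle_\Omega=\int_{\Fc_N}\int_\Omega kh(\tau)\,\overline{kf(\tau)}\,y^d\,dk\,d\mu(\tau),
\]
where $\mu$ is the hyperbolic measure. For $\Omega=K_N$ this is the Petersson product $\langle h,f\rangle$, independently of $N$. Let $c_d=\Gamma(d-1)(4\pi)^{1-d}$.

\begin{lem}\label{unfold}
Fix $f\in S_d$. Let $\Omega\subset K_N$ be an open subgroup containing $\nb(N^{-1}\widehat\Z)$, and let $\varphi\in\Sc^U$. Then
\[
N\langle\theta_U(\varphi),f\rangle_\Omega=\sum_{x\in V/U}s(x)J(x),
\]
where, with $n=Q(x)$ and $M(x)=\int_\Omega r(k)^{1/2}|k\varphi(x)|\,dk$,
\begin{align}
J(x)&\ll M(x)\,n^{3/4-d/2}e^{-n/N},\label{Jbound}\\
J(x)&=c_dn^{1-d}\int_\Omega k\varphi(x)\,\overline{a_n(kf)}\,dk+o(M(x))\qquad(n\text{ fixed},\ N\to\infty).\label{Jlimit}
\end{align}
Both estimates are uniform in $\varphi$ and $\Omega$.
\end{lem}
\begin{proof}
Inserting both Fourier expansions gives
\[
J(x)=\sum_{n'>0}j(n,n')\int_\Omega k\varphi(x)\overline{a_{n'}(kf)}\,dk,\qquad j(n,n')=N\int_{\Fc_N}e(n\tau)\overline{e(n'\tau)}\,y^d\,d\mu .
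\]
Left translation by $\nb(N^{-1}\widehat\Z)$ shows that only $n'\in n+N\Z$ contribute. The domain $\Fc_N$ has width $1/N$ and lies in $y\ge\sqrt3/(2N)$. Hence
\[
j(n,n')\ll(n+n')^{1-d}e^{-(n+n')/N},\qquad \lim_{N\to\infty}j(n,n)=c_dn^{1-d}.
\]
By \eqref{coef}, the term of index $n'$ is $\ll M(x)(n+n')^{3/4-d/2}e^{-(n+n')/N}$. Summing gives \eqref{Jbound}. If $n'\ne n$ then $n+n'\ge N$, and this gives \eqref{Jlimit}.
\end{proof}

The main terms below are expressed through
\[
\Ac_\varphi(x)=\int_Kk\varphi(x)\,\overline{a_{Q(x)}(kf)}\,dk .
\]

\section{The lifts attached to one character}

\subsection{A bound for the theta series}
Fix $\chi$, $\varphi$, $f$, and $v\in V$ with $s(v)\ne0$. We apply the conventions of \S\ref{weil} to $\varphi_\chi$. Implied constants may depend on these data.

For a good prime $\ell$, let $\xi_\ell$ be the characteristic function of
\[
\Qc_\ell=\{x\in\Oc/\ell\mid x\bar x=v\bar v\}.
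\]
This set is a product of nondegenerate conics, one for each prime $\mathfrak l\mid\ell$ of $F$. Let $\Delta_\ell(x)$ be the product of the norms of those $\mathfrak l$ for which $x\in\mathfrak l\Oc$. Weil's bound for exponential sums on a conic gives
\begin{equation}\label{conic}
\sum_{z\in\Qc_\ell}\psi((x,z)/\ell)\ll\ell^{d/2}\Delta_\ell(x)^{1/2}.
\end{equation}
For $x\ne0$ we have $\Delta_\ell(x)\le\min(\ell,\|x\|)^d$. Applying \eqref{pack} to the divisors of $\ell\Oc$, we get for all $R>0$
\begin{equation}\label{Delta}
\sum_{0\ne x\in\Oc}\Delta_\ell(x)(1+\|x\|/R)^{-3d}\ll R^{2d}.
\end{equation}

Let $N=\ell_1\ell_2$, where $\ell_1,\ell_2$ are large primes with $\ell_1^2<\ell_2<2\ell_1^2$, and write $\xi_i=\xi_{\ell_i}$. For $\ell\mid N$, the $\ell$-component of $K_N$ acts on functions on $\Oc/\ell$ through the Weil representation of $\SL_2(\F_\ell)$. Let $B$ and $B^-$ be the upper and lower triangular subgroups of $\SL_2(\F_\ell)$.

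The function $\xi_\ell$ is an eigenvector of the unipotent radical of $B$. By the Bruhat decomposition we have, up to a constant of modulus one,
\begin{equation}\label{kxi}
k\xi_\ell(x)=\begin{cases}\xi_\ell(tx),&k\in B,\\
\ell^{-d}\sum_{z\in\Qc_\ell}\psi\big((bQ(x)+t(x,z))/\ell\big),&k\notin B,\end{cases}
\end{equation}
with $t\in\F_\ell^\times$ and $b\in\F_\ell$ depending on $k$. In the second case $k\xi_\ell(x)\ll\ell^{-d/2}\Delta_\ell(x)^{1/2}$. Below, $\|\cdot\|_2$ refers to the counting measure.

\begin{prop}\label{sup}
Let $\tau\in\Fc_N$, $k\in K$ and $k_i\in\SL_2(\F_{\ell_i})$.
\begin{enumerate}
\item If $k_2\notin B$ and $\kappa$ is any $U$-invariant function on $\Oc/\ell_1$, then
\[
y^{d/2}\theta_U(k\varphi_\chi\cdot\kappa\cdot k_2\xi_2)(\tau)\ll\ell_1^{-d}\|\kappa\|_2 .
\]
\item If $k_2\in B$ and $k_1\notin B$, then
$y^{d/2}\theta_U(k\varphi_\chi\cdot k_1\xi_1\cdot k_2\xi_2)(\tau)\ll_\varepsilon\ell_1^{-d/2+\varepsilon}$.
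\end{enumerate}
\end{prop}
\begin{proof}
Put $R=y^{-1/2}$, so that $R\ll\ell_1^{3/2}\ll\ell_2^{3/4}$. Put $\lambda=k_2\xi_2$, and in case (2) put $\kappa=k_1\xi_1$. Use the first line of \eqref{theta}, and expand the finitely many periodic functions $k\varphi_\chi$ in additive characters of $\Oc$. It then suffices to bound $R^{-d}\mathfrak S$, where
\[
\mathfrak S=\sum_{x\in\Oc}\kappa(x)\lambda(x)g(x),\qquad g(x)=\phi(a^{-1}x/R)\,e\big(Q(x)\re\tau+(x,\beta)\big),
\]
uniformly for $\beta\in V_\R$ and for $a$ in a compact set. Note that $g(0)=0$, because $q>0$.

(1) Group the terms by their class modulo $\ell_1$. The Cauchy--Schwarz inequality gives
\[
|\mathfrak S|^2\le\|\kappa\|_2^2\sum_{h\in\ell_1\Oc}|\mathfrak S_h|,\qquad
\mathfrak S_h=\sum_{x\in\Oc}\lambda(x+h)\overline{\lambda(x)}\,g(x+h)\overline{g(x)}.
\]
By \eqref{Delta}, $\mathfrak S_0\ll\ell_2^{-d}R^{2d}\le(R/\ell_1)^{2d}$.

For $h\ne0$ we apply Poisson summation modulo $\ell_2$. By \eqref{kxi}, the complete sum at a frequency $\eta$ in the dual lattice $\Oc^*$ satisfies
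\[
\Big|\sum_{x\in\Oc/\ell_2}\lambda(x+h)\overline{\lambda(x)}\,\psi((x,\eta)/\ell_2)\Big|
=\Big|\sum_{\substack{z,z'\in\Qc_{\ell_2}\\ t(z'-z)=\eta+bh}}\psi(t(h,z)/\ell_2)\Big| .
\]
The right side factors over $\mathfrak l\mid\ell_2$. If $\eta+bh\not\equiv0\bmod\mathfrak l$, then $z$ lies on a conic and on a line, so the factor is at most $2$. Otherwise the factor is a sum over the whole conic, as in \eqref{conic}. The complete sum is therefore
$\ll\Delta_{\ell_2}(\eta+bh)^{1/2}\Delta_{\ell_2}(h)^{1/2}$.

The phase of $g(x+h)\overline{g(x)}$ is linear in $x$. So the Fourier transform of this function at $\eta/\ell_2$ is
\[
\ll R^{2d}(1+\|h\|/R)^{-3d}(1+R\|\eta-\eta_0\|/\ell_2)^{-3d}
\]
for some $\eta_0\in V_\R$. By the second bound in \eqref{pack},
\[
\sum_{\eta}\Delta_{\ell_2}(\eta+bh)^{1/2}(1+R\|\eta-\eta_0\|/\ell_2)^{-3d}\ll\ell_2^{d/2}+(\ell_2/R)^{2d}\ll(\ell_2/R)^{2d}.
\]
Including the factor $\ell_2^{-2d}$ from Poisson summation, we obtain
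\[
\mathfrak S_h\ll\Delta_{\ell_2}(h)^{1/2}(1+\|h\|/R)^{-3d}.
\]
By \eqref{Delta}, the sum over nonzero $h\in\ell_1\Oc$ is $\ll(R/\ell_1)^{2d}$. This proves (1).

(2) On the support of $\lambda$ the norm $x\bar x$ is fixed modulo $\ell_2$. For $0<\|x\|\le R'$ it therefore takes $\ll(1+R'^2/\ell_2)^d$ values. Each value is taken $\ll R'^\varepsilon$ times, by the divisor bound and Dirichlet's unit theorem. Thus, for $R'\ge1$,
\begin{align*}
\sum_{0<\|x\|\le R'}|\kappa(x)\lambda(x)|&\ll\ell_1^{-d/2}\min(\ell_1,R')^{d/2}R'^\varepsilon(1+R'^2/\ell_2)^d\\
&\ll\ell_1^{-d/2}R'^{d+\varepsilon}\big(1+R'^d\ell_1^{-3d/2}\big).
\end{align*}
The claim follows from $R\ll\ell_1^{3/2}$ and the rapid decay of $\phi$.
\end{proof}

\subsection{Computation of the limit}
Put $n=Q(v)$ and
\begin{equation}\label{Zchi}
Z_\chi=\int_{\Nc\backslash G}W_v(g\varphi)\overline{a_n(gf)}\,dg
=\sum_{t\in\Q_{>0}}t^{2-2d}\int_KW_{tv}(k\varphi)\,\overline{a_{t^2n}(kf)}\,dk .
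\end{equation}
The $t$ that contribute have bounded denominator, and $W_{tv}(k\varphi)\ll t^\varepsilon$ by the divisor bound. So the integral converges absolutely.

\begin{prop}\label{limitA}
Let $d\ge15$. If $f$ is orthogonal to $\Theta_{\varphi'}(C_\chi)$ for all $\varphi'\in\Sc$, then $Z_\chi=0$.
\end{prop}
\begin{proof}
Let $\vartheta=\theta_U(\varphi_\chi\xi_1\xi_2)$. The function $\xi_i$ is $T(\Z_{\ell_i})$-invariant, so $\varphi_\chi\xi_1\xi_2=(\varphi\xi_1\xi_2)_\chi$ for large $\ell_1$. Thus $\langle\vartheta,f\rangle=0$. Let $\Omega\subset K_N$ be the subgroup where both $k_1$ and $k_2$ lie in $B$, and let $\nu_N=|\SL_2(\Z/N)|$.

\emph{The complement of $\Omega$.} We claim that
\begin{equation}\label{minor}
\nu_N\langle\vartheta,f\rangle_{K_N\smallsetminus\Omega}\ll\ell_1^{7-d/2+\varepsilon}=o(1).
\end{equation}
The left side is a sum over pairs $(k_1,k_2)$, integrated over $\Fc_N$ and over the remaining components of $K_N$.

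There are $\ll\ell_1^3\ell_2^2\ll\ell_1^7$ pairs with $k_2\in B$ and $k_1\notin B$. Since $y^{d/2}|gf|$ is bounded uniformly in $g$, Proposition \ref{sup}(2) bounds their contribution as required.

Now consider all pairs with $k_2\notin B$. This set is stable under right multiplication by $\nb(\ell_2^{-1}\Z_{\ell_2})$, which acts on $\vartheta$ by $b\mapsto\psi(nb)$. So we may replace $f$ by its projection $f'$ to this eigenspace. The translates of $f'$ by $\mb(t)$, for $t\in\F_{\ell_2}^\times/\{\pm1\}$, are the projections of $f$ to distinct eigenspaces. Hence $\langle f',f'\rangle\ll\ell_2^{-1}$.

At $\ell_1$ the form $f'$ is fixed by $B^-$. We can therefore sum over $k_1\in\SL_2(\F_{\ell_1})/B^-$, after replacing $\xi_1$ by $\Xi=\sum_{b\in B^-}b\xi_1$. For diagonal $b\ne\pm1$, the functions $b\xi_1$ and $\xi_1$ have disjoint supports. For non-diagonal $b$, we have $b\xi_1\ll\ell_1^{-d/2}$ on $\Qc_{\ell_1}$. Thus
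\[
\|\Xi\|_2^2=|B^-|\sum_{b\in B^-}\langle b\xi_1,\xi_1\rangle\ll\ell_1^2(1+\ell_1^{2-d/2})\,\ell_1^d\ll\ell_1^{d+2}.
\]
Apply Proposition \ref{sup}(1) with $\kappa=k_1\Xi$, and bound the mean of $y^{d/2}|kf'|$ by the Petersson norm of $f'$. The contribution of these pairs is
\[
\ll\ell_1\ell_2^3\cdot\ell_1^{1-d/2}\cdot\ell_2^{-1/2}\ll\ell_1^{7-d/2}.
\]
This proves \eqref{minor}.

\emph{The subgroup $\Omega$.} For $x\in\Oc$ let $m_N(x)\le4$ be the number of $t\in(\Z/N)^\times$ with $t^2x\bar x\equiv v\bar v\pmod N$. Apply Lemma \ref{unfold} and multiply by $\nu_N/N=(\ell_1^2-1)(\ell_2^2-1)$. Since $r=1$ on $\Omega$, the quantity $M(x)$ becomes $O(m_N(x))$. The integral in \eqref{Jlimit} becomes $m_N(x)\Ac_{\varphi_\chi}(x)$.

We count the classes with $s(x)m_N(x)\ne0$ and $Q(x)\le H$. In an integral basis of $F$, the $2\times2$ minors of the pair $(x\bar x,v\bar v)$ are $O(H)$, have bounded denominator, and are divisible by $N$. If $H/N$ is small they vanish, and $x\bar x$ takes $O(H)$ values. In any case $x\bar x$ lies in at most $N$ classes modulo $N$. So the number of classes is $\ll H^{1+\varepsilon}(1+H/N)^d$.

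By \eqref{Jbound}, the terms with $Q(x)>H$ contribute $O(H^{-1})$, uniformly in $N$. For fixed $H$ and $N\to\infty$, the other terms have $x\bar x=\rho\,v\bar v$ with $\rho\in\Q_{>0}$. Together with \eqref{minor} this gives
\[
\sum_{\substack{x\in V/U,\ Q(x)\le H\\ x\bar x=\rho v\bar v,\ \rho\in\Q_{>0}}}
\Big(1+\Big(\frac\rho{\ell_1}\Big)\Big)\Big(1+\Big(\frac\rho{\ell_2}\Big)\Big)\frac{s(x)\Ac_{\varphi_\chi}(x)}{Q(x)^{d-1}}=O(H^{-1})+o(1).
\]
The Legendre symbols depend only on $\ell_1,\ell_2$ modulo an integer determined by $H$. By the prime number theorem in progressions, every pair of reduced classes contains arbitrarily large admissible pairs $(\ell_1,\ell_2)$.

Averaging over these classes replaces the weight by $4$ if $\rho$ is a square, and by $1$ otherwise. Taking instead $\ell_1\equiv\ell_2\equiv1$ gives the weight $4$ for every $\rho$. A linear combination of the two relations isolates the squares.

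Let $H\to\infty$. We find that the sum of $s(x)\Ac_{\varphi_\chi}(x)Q(x)^{1-d}$ over $x\in\Q_{>0}T(\Q)v/U$ vanishes. By \eqref{orbit} and \eqref{Zchi}, this sum is a nonzero multiple of $Z_\chi$.
\end{proof}

\subsection{Local test functions}
Let $W_{v,\ell}$ denote the integral in \eqref{orbit} taken over $T(\Q_\ell)$.

\begin{lem}\label{local}
Let $d\ge6$, let $\ell$ be any prime, and let $K'\subset\SL_2(\Q_\ell)$ be an open subgroup. There is $\varphi_\ell\in\Sc(V_\ell)$ such that
\[
\int_{\Nc_\ell\backslash\SL_2(\Q_\ell)}W_{v,\ell}(g\varphi_\ell)\overline{W(g)}\,dg=\overline{W(1)}
\]
for every right $K'$-invariant function $W$ with $W(\pm\nb(b)g)=\omega_{\chi,\ell}(\pm1)\psi(nb)W(g)$.
\end{lem}
\begin{proof}
On $\{\beta\in F\otimes\Q_\ell\mid(\beta v,v)=0\}$, the form $Q(\beta v)$ is nondegenerate of dimension $d-1\ge5$. It is therefore isotropic, and its zeros are Zariski dense in a quadric of dimension $d-2$. The $\beta$ for which $1,\beta,\beta^2$ are dependent lie in finitely many planes over $\overline\Q_\ell$. So we can fix $\beta$ with
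\[
(\beta v,v)=Q(\beta v)=0,\qquad 1,\beta,\beta^2\text{ linearly independent}.
\]
For integers $j,k>0$, put $y_0=\ell^{-j-k}\beta v$ and $\Lambda=\ell^k\Oc_\ell$, and define
\[
\Psi_c(x)=\int_{y_0+\Lambda^*}\psi\big((x-v,y)-cQ(y)\big)\,dy .
\]
Then $\Psi_c=\nb^-(c)\Psi_0$. We take $\varphi_\ell$ proportional to $\Psi_0$. In the coordinates $g=\mb(a)\nb^-(c)$, the integral for $\Psi_0$ is
\begin{equation}\label{locint}
\iiint\chi(t)\chi_V(a)|a|^{d-2}\,\Psi_c(at^{-1}v)\,\overline{W(\mb(a)\nb^-(c))}\,dt\,d^\times a\,dc .
\end{equation}

We first locate the support. Sizes are now $\ell$-adic, and the constants do not depend on $j$ or $k$. The substitutions $y\mapsto y+2\eta$, with $\eta\in\Lambda^*$ and $c\eta\in\Lambda$, show that $\Psi_c$ is supported in $v+cy_0+\frac12(\Lambda+c\Lambda^*)$. Write $c=\ell^{j+k}c'$ and $\delta=\ell^{-k}+\ell^{-j}|c'|$. On the support of \eqref{locint} we get, taking norms for the second relation,
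\[
at^{-1}=1+c'\beta+O(\delta),\qquad a^2=(1+c'\beta)^2+O((1+|c'|)\delta).
\]
Modulo $\Q_\ell$, the element $(1+c'\beta)^2$ has size $\asymp|c'|(1+|c'|)$. Hence $|c'|\ll\delta$. Fix $j$ so large that this forces $|c'|\ll\ell^{-k}$. Then $(a,t)=\pm(1,1)+O(\ell^{-k})$.

The two signs contribute equally, by the condition on the central character. For large $k$, all factors other than $\Psi_c$ are constant on the part of the support near $(1,1)$. There we write $at^{-1}=\exp z$, with $z\in\Q_\ell\oplus\{z\mid\bar z=-z\}$. The function $\Psi_c$ is invariant under translations of size $O(\ell^{-2k})$ once $k$ is large compared with $j$. So we may replace $\exp z$ by $1+z$.

Thus \eqref{locint} is a positive multiple of
\[
\overline{W(1)}\int_{y_0+\Lambda^*}\iint\psi\big((zv,y)-cQ(y)\big)\,dz\,dc\,dy,
\]
where $(z,c)$ runs over a small lattice containing the support. The inner integral is that of a character, so it is nonnegative. It is positive near $y=y_0$, because $(zv,y_0)=Q(y_0)=0$ for all such $z$. Rescaling $\Psi_0$ finishes the proof.
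\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The lifts of $C_\chi$ form a $G$-stable subspace of the admissible unitary representation $S_d(\omega_\chi)$. It suffices to show that no nonzero $f\in S_d(\omega_\chi)$ is orthogonal to it.

Choose $n$ with $a_n(f)\ne0$. Since $V$ is isotropic, the quadric $Q=n$ has rational points, and they are dense in its real points. So there is $v\in V$ with $Q(v)=n$ and $s(v)\ne0$.

Let $\Sigma$ be the set of primes below a large bound. For $\ell\in\Sigma$, take $\varphi_\ell$ from Lemma \ref{local}, with $K'$ fixing $f$. For $\ell\notin\Sigma$, take $\varphi_\ell=\one_{\Oc_\ell}$. Write a superscript $\Sigma$ for the components outside $\Sigma$. Applying the lemma at each prime of $\Sigma$ in turn, we see that $Z_\chi$ is a positive multiple of
\[
\sum_{\substack{m\ge1\\ m\text{ prime to }\Sigma}}m^2\,W_v^\Sigma(\mb(m)^\Sigma\varphi^\Sigma)\,\overline{a_n(\mb(m)^\Sigma f)}
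=\overline{a_n(f)}+O\Big(\sum_{\substack{m>1\\ m\text{ prime to }\Sigma}}m^{2-d+\varepsilon}\Big).
\]
Here we used \eqref{coef} and the divisor bound, so the implied constant is independent of $\Sigma$. For large $\Sigma$ we get $Z_\chi\ne0$, and Proposition \ref{limitA} concludes the proof.
\end{proof}

\section{Spans for a single torus}

Fix $\varphi\in\Sc$, and let $d\ge4$. For $f\in S_d$ and $v\in V(\A_f)$ with $Q(v)=n\in\Q_{>0}$, put
\[
Z(v,f)=\int_{\Nc\backslash G}g\varphi(v)\,\overline{a_n(gf)}\,dg=\sum_{t\in\Q_{>0}}t^{2-2d}\Ac_\varphi(tv).
\]
By \eqref{coef}, the series converges uniformly on each quadric $Q=n$. Theorem \ref{B} will follow from the next statement, whose proof occupies \S\S\ref{s1}--\ref{s3}.

\begin{prop}\label{packet}
Let $S\subset S_d$ be finite-dimensional. Suppose that for each nonzero $f\in S$ there is $v\in V$ with $Q(v)>0$ and $Z(v,f)\ne0$. Then for some $\gamma\in\SO_V(\Q)$, no nonzero element of $S$ is orthogonal to $S_T(\gamma\varphi)$.
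\end{prop}

\subsection{Neighbouring lattices}\label{s1}
Finitely many vectors $v_i$ suffice in the hypothesis. We may assume that $s(v_i)\ne0$ for all $i$. Indeed, let $\Gamma\subset\SO_V(\R)^+$ be an arithmetic group fixing $\varphi$, and hence $Z$. By Moore's ergodicity theorem, $\Gamma gA$ is dense in $\SO_V(\R)^+$ for some $g$. The cone where all $x_jx_j'>0$ is open and $A$-stable, and it meets the $\SO_V(\R)^+$-orbit of each $v_i$. So it contains $g^{-1}\gamma_iv_i$ for suitable $\gamma_i\in\Gamma$. By real approximation we can take $g$ rational. We then replace $\varphi$ by $g^{-1}\varphi$ and $v_i$ by $g^{-1}\gamma_iv_i$. Below, $v$ is one of the $v_i$.

Let $\Et$ be the Galois closure of $E$. Choose a set $\Phi$ of embeddings $E\to\Et$, one from each pair exchanged by the involution, such that
\begin{equation}\label{type}
z\in E\text{ and }\sigma z\text{ independent of }\sigma\in\Phi\quad\Longrightarrow\quad z\in\Q.
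\end{equation}
This is possible. If \eqref{type} fails, then $\Phi$ is a fibre of the restriction map to a quadratic subfield. Two distinct such fibres share $0$ or $d/2$ elements, never $d-1$. So exchanging one element of $\Phi$ gives \eqref{type}.

Take $\ell_0$ so large that all primes $\ell>\ell_0$ are good for all $v_i$ and all $f\in S$. Let $\Pc$ be the set of primes $\ell>\ell_0$ that split completely in $\Et$. For $\ell\in\Pc$, fix a prime $\lambda_\ell\mid\ell$ of $\Et$ and put
\[
\pi_\ell\colon\Oc_\ell\longrightarrow\F_\ell^\Phi,\qquad \pi_\ell(x)=(\sigma x\bmod\lambda_\ell)_{\sigma\in\Phi}.
\]
Define $\rho$ on $\F_\ell$ by $\rho(0)=0$, $\rho(1)=1$, and $\rho=-1/(\ell-2)$ elsewhere. Its sum is zero. For $x\in\Oc_\ell$ put
\[
\zeta_\ell(x)=c_\ell\sum_{t\in\F_\ell^\times}\prod_{\sigma\in\Phi}\rho\big(t\,\pi_\ell(x/v)_\sigma\big),
\]
where $c_\ell=1+O(\ell^{1-d})$ is chosen so that $\zeta_\ell(v)=1$. As a function on $\F_\ell^\Phi$, it is invariant under $\F_\ell^\times$ and vanishes at $0$. At most $d$ values of $t$ produce a factor equal to $1$, and $\sum|\rho|=2$. So for large $\ell_0$ and $C=2^{d+1}$,
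\begin{equation}\label{zeta}
|\zeta_\ell|\le\ell^{-1/2}\ \text{ outside }\F_\ell\,\pi_\ell(v),\qquad \sum_{\F_\ell^\Phi}|\zeta_\ell|\le C\ell .
\end{equation}
Let $K_0(\ell)\subset\SL_2(\Z_\ell)$ be the usual subgroup, with lower left entry divisible by $\ell$.

\begin{lem}\label{neigh}
The function $\zeta_\ell$ is $K_0(\ell)$-invariant. Its average over $\SL_2(\Z_\ell)$ is a linear combination of $T(\Q_\ell)$-translates of $h_\ell\one_{\Oc_\ell}$, for an element $h_\ell$ in the image of $\operatorname{Spin}_V(\Q_\ell)$ that does not depend on $v$.
\end{lem}
\begin{proof}
We have $\Oc_\ell=M\oplus M^\vee$, where $M=\Z_\ell^\Phi$ and its dual $M^\vee$ are isotropic. The group $T(\Q_\ell)$ is the diagonal torus of $\GL(M\otimes\Q_\ell)\subset\SO_V(\Q_\ell)$. For $w\in(\F_\ell^\times)^\Phi$, let $M_w\subset M$ be defined by $w\cdot x\equiv0\pmod\ell$, and put
\[
\Oc_w=M_w\oplus M^\vee,\qquad L_w=M_w\oplus M_w^\vee .
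\]
The lattices $L_w$ lie in one $T(\Q_\ell)$-orbit. This orbit contains $h_\ell\Oc_\ell$ for some $h_\ell\in\SL(M\otimes\Q_\ell)$, and the latter group lifts to the spin group.

Since $\rho$ has sum zero, the finite Fourier transform of $\zeta_\ell$ is supported on $(\F_\ell^\times)^\Phi$. By homogeneity, $\zeta_\ell=\sum_w\mu_w(\ell\one_{\Oc_w}-\one_{\Oc_\ell})$ for some constants $\mu_w$. As $\zeta_\ell(0)=0$, we have $\sum\mu_w=0$. So $\zeta_\ell=\ell\sum_w\mu_w\one_{\Oc_w}$, and each term is $K_0(\ell)$-invariant.

The cosets in $\SL_2(\Z_\ell)/K_0(\ell)$ are represented by $1$ and by $\nb(b)\mathbf w$ with $b\in\F_\ell$. We have $\mathbf w\one_{\Oc_w}=\ell^{-1}\one_{\Oc_w^*}$, and the vectors of $\Oc_w^*$ with integral norm form $\Oc_\ell\cup L_w$. So the sum of the translates of $\one_{\Oc_w}$ is $\one_{\Oc_\ell}+\one_{L_w}$. The terms $\one_{\Oc_\ell}$ cancel because $\sum\mu_w=0$.
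\end{proof}

\subsection{Units modulo $N$}
Fix $U\simeq\Z^q$ as in \eqref{theta}. For a squarefree product $N$ of primes of $\Pc$, let $U_N$ be the group of $u\in U$ such that $\pi_\ell(u)$ is scalar for all $\ell\mid N$. Let $P(X)$ be the product of the primes $\ell\le X$ in $\Pc$. Then
\begin{equation}\label{small}
\log P(X)\sim X/[\Et:\Q],\qquad\log[U:U_{P(X)}]=o(X).
\end{equation}
The first relation is the prime ideal theorem. For the second, it suffices to show that $\log\operatorname{lcm}\{\ell-1:\ell\le X\}=o(X)$. Primes up to $\varepsilon X$ and proper prime powers contribute $O(\varepsilon X)+o(X)$. A prime $r>\varepsilon X$ occurs only if $kr+1$ is prime for some $k<1/\varepsilon$. By Brun's sieve there are $O_\varepsilon(X/\log^2X)$ such $r\le X$.

Put $\delta=1/(32(q+1))$. From now on, $N=N(X)$ is a divisor of $P(X)$ that maximizes $N^\delta/[U:U_N]$. It does not depend on $v$. Comparing $N$ with its divisors gives
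\begin{equation}\label{robust}
[U_{N/N'}:U_N]\le N'^\delta\qquad(N'\mid N).
\end{equation}
Comparing $N$ with $\operatorname{lcm}(N,P(X'))$ gives, uniformly for $X\ge X'$,
\begin{equation}\label{most}
P(X')/\gcd(N,P(X'))\le[U:U_{P(X')}]^{1/\delta}=e^{o(X')}.
\end{equation}
In particular $N\to\infty$ with $X$.

For nonzero $x\in\Oc$ and $u\in U/U_N$, let $D(u,x)$ be the product of the primes $\ell\mid N$ with $\pi_\ell(x)\notin\F_\ell\,\pi_\ell(uv)$. Put $D(x)=\min_uD(u,x)$ and
\[
\Wc(x)=\sum_{u\in U/U_N}\prod_{\ell\mid N}\Big(|\zeta_\ell(u^{-1}x)|+C\ell^{1/2}\,\one_{\pi_\ell(x)=0}\Big).
\]

\begin{lem}\label{count}\leavevmode
\begin{enumerate}
\item For $D\ge1$, at most $(D\|x\|)^{1/16}$ classes $u$ satisfy $D(u,x)\le D$. Moreover $\Wc(x)\ll\|x\|^{9/8}D(x)^{-1/4}$, uniformly in $\ell_0$ and $X$.
\item For fixed $\ell_0$, we have $\sum_{0<\|x\|\le R}\Wc(x)\ll R^{9/4}(1+R^2/N)^d$, uniformly in $X$.
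\item For fixed $\ell_0$ and $x\notin\Q^\times Uv$, we have $D(x)\to\infty$ as $X\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
For $M\mid N$, the ideal $\mathfrak a_M=\{x\in\Oc\mid\pi_\ell(x)=0\text{ for all }\ell\mid M\}$ has norm $M^d$. Its nonzero elements therefore satisfy $\|x\|^2\ge M$.

(1) Suppose $D(u,x)\le D$ and $D(u',x)\le D$. Then $\pi_\ell(u/u')$ is scalar unless $\ell\mid D(u,x)D(u',x)$ or $\pi_\ell(x)=0$. By \eqref{robust}, the order of $u/u'$ in $U/U_N$ is at most $H=(D\|x\|)^{2\delta}$. An abelian group with $q$ generators has at most $H^{q+1}$ elements of order at most $H$. This proves the first claim.

By \eqref{zeta}, the term of index $u$ in $\Wc(x)$ is $\ll\|x\|^{17/16}D(u,x)^{-1/2}$. Summing over dyadic ranges of $D(u,x)$ proves the second claim.

(2) By (1) we may assume that $R$ is large. Put $g=[\Et:\Q]$ and $X'=g(2g+16d+1)\log R$.

Suppose first that $X\le X'$. Then $[U:U_N]=R^{o(1)}$, and $N$ has $o(\log R)$ prime factors. Fix $u$ and expand the product in $\Wc$. Consider the term in which the second summand is taken exactly at the primes dividing $M$. It vanishes unless $M\le R^2$. Choose $M'\mid N/M$ maximal with $MM'\le R^2$, so that $R^2/(MM')\le\max(X,R^2/N)$. At the primes not dividing $MM'$ use $|\zeta_\ell|\le1$. By \eqref{zeta}, and \eqref{pack} for $\mathfrak a_{MM'}$, the sum of this term over $x$ is
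\[
\ll R^{o(1)}M^{1/2}M'\big(1+R^2/(MM')\big)^d\ll R^{2+o(1)}(1+R^2/N)^d .
\]
There are $R^{o(1)}$ choices of $u$ and $M$, so the bound holds in this case.

Suppose next that $X>X'$. By (1), the vectors with $D(x)>R^{8d}$ contribute $O(R^{9/8})$. Let $N'=\gcd(N,P(X'))$. By \eqref{small} and \eqref{most},
\[
N'=R^{2g+16d+1+o(1)},\qquad[U:U_{N'}]=R^{o(1)}.
\]
Let $x,x'$ be two of the remaining vectors, with $D(u,x),D(u',x')\le R^{8d}$, and suppose that $u/u'\in U_{N'}$. For $\sigma,\sigma'\in\Phi$, the algebraic integer $\sigma x\,\sigma'x'-\sigma'x\,\sigma x'$ is divisible by $\lambda_\ell$ for each $\ell\mid N'$ not dividing $D(u,x)D(u',x')$. Its norm is at most $(2R^2)^g$ in absolute value, so it is zero. By \eqref{type}, $x'\in\Q x$.

The remaining vectors thus lie on $R^{o(1)}$ lines, each containing at most $2R$ of them. By (1) they contribute $O(R^{17/8+o(1)})$.

(3) This is a variant of Chevalley's argument \cite{Ch}. Suppose that $D(u_X,x)$ is bounded along a sequence $X\to\infty$. Passing to a subsequence, $u_X$ converges to some $\hat u$ in the profinite completion of $U$. By \eqref{most}, we have $\pi_\ell(x)\in\F_\ell^\times\pi_\ell(\hat uv)$ for all $\ell\in\Pc$ outside a set of density zero.

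Let $\Gamma$ be the unit group of $\Oc_{\Et}[1/m]$, with $m$ chosen so that it contains the conjugates of $x/v$. For $\sigma,\sigma'\in\Phi$ and $z=x/(\hat uv)$, consider $\gamma=\sigma z/\sigma'z$ in the profinite completion $\widehat\Gamma$. It is trivial modulo $\lambda_\ell$ for the primes just described. We claim that $\gamma=1$. This is clear if $\gamma$ is torsion, since it is then a root of unity.

Otherwise the images of $\gamma$ in the groups $\Gamma/\Gamma^k\subset\Et^\times/\Et^{\times k}$ have unbounded order. Put $E_k=\Et(\mu_k)$. The kernel of $\Et^\times/\Et^{\times k}\to E_k^\times/E_k^{\times k}$ is $H^1(\operatorname{Gal}(E_k/\Et),\mu_k)$. By Sah's lemma, it is killed by the number of roots of unity in $\Et$. So for some $k$, a representative $\gamma_k\in\Gamma$ of $\gamma$ modulo $k$-th powers has order greater than $[\Et:\Q]$ in $E_k^\times/E_k^{\times k}$.

By Kummer theory and Chebotarev's theorem, each conjugate of $\gamma_k$ is a $k$-th power modulo a set of primes of $E_k$ of density less than $1/[\Et:\Q]$. Hence, for a set of $\ell\in\Pc$ of positive density, $\gamma_k$ is not a $k$-th power modulo any prime of $\Et$ above $\ell$. This is a contradiction, and the claim follows.

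Subgroups of a finitely generated abelian group are closed in the profinite topology. Applying this to the image of $U$ in $\Gamma^{\Phi\times\Phi}$, we find $u\in U$ such that $\sigma(x/uv)$ is independent of $\sigma\in\Phi$. By \eqref{type}, $x\in\Q^\times Uv$.
\end{proof}

\subsection{Passing to the limit}\label{s3}
We now combine the two constructions.

\begin{proof}[Proof of Proposition \ref{packet}]
The function $\zeta_N=\prod_{\ell\mid N}\zeta_\ell$ is $U_N$-invariant. For $f\in S$ put
\[
\varphi_N=\varphi\cdot\sum_{u\in U/U_N}u\zeta_N,\qquad I_N(v,f)=\prod_{\ell\mid N}(\ell+1)\cdot\langle\theta_U(\varphi_N),f\rangle .
\]
We claim that
\begin{equation}\label{limitB}
\lim_{\ell_0\to\infty}\limsup_{X\to\infty}\big|I_N(v,f)-2c_d\,s(v)Q(v)^{1-d}Z(v,f)\big|=0 .
\end{equation}

For $\ell\mid N$, the $\ell$-component of $K_N$ is the disjoint union of $\nb(\ell^{-1}\Z_\ell)K_0(\ell)$ and $\mb(\ell^{-1})\mathbf wK_0(\ell)$. These have measures $\ell/(\ell+1)$ and $1/(\ell+1)$. On the first set, $r(k)=1$ and $|k\zeta_\ell|=|\zeta_\ell|$. On the second set, $r(k)=\ell$. There $k\zeta_\ell$ is a Fourier transform, supported in $\ker\pi_\ell$ and bounded by $C\ell$ by \eqref{zeta}.

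Apply Lemma \ref{unfold} with $\Omega=K_N$. It expresses $I_N$ as a sum over $x\in\Oc/U$ of terms that are
\[
\ll\Wc(x)\,\|x\|^{3/2-d}e^{-Q(x)/N}.
\]
Fix $\ell_0$. By Lemma \ref{count}(2), the terms with $\|x\|>R$ contribute $O(R^{15/4-d})$, uniformly in $X$. By parts (1) and (3), each term with $x\notin\Q^\times Uv$ tends to zero. Since $d\ge4$, the sum of all terms with $x\notin\Q^\times Uv$ tends to zero as $X\to\infty$.

The remaining classes are those of $tv$ with $t\in\Q^\times$, and they are distinct. By Lemma \ref{count}(1), their terms are $O(|t|^{21/8-d})$ uniformly in $\ell_0$ and $X$. This is summable, as $t$ has bounded denominator.

Fix $t$, and let $\ell_0$ exceed the primes occurring in $t$. Then $\pi_\ell(tv)\ne0$, so only the first of the two sets above contributes at each $\ell\mid N$. After multiplication by $\prod_{\ell\mid N}(1+1/\ell)$, the integral in \eqref{Jlimit} is
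\[
\Ac_\varphi(tv)\sum_{u\in U/U_N}\zeta_N(u^{-1}tv)=\Ac_\varphi(tv)\big(1+O_t(\ell_0^{-1/4})\big).
\]
Here we used Lemma \ref{count}(1), and the fact that $D(u,tv)>\ell_0$ for $u\notin U_N$. Finally, the substitution $k\mapsto-k$ gives $\Ac_\varphi(-x)=(-1)^q\Ac_\varphi(x)$, while $s(-x)=(-1)^qs(x)$. So $t$ and $-t$ contribute equally, and \eqref{limitB} follows.

The antilinear map $f\mapsto(Z(v_i,f))_i$ is injective on $S$, and injectivity is an open condition. By \eqref{limitB}, the map $f\mapsto(I_N(v_i,f))_i$ is injective for suitable $\ell_0$ and $X$.

For this $N$, let $h=(h_\ell)_{\ell\mid N}$ be as in Lemma \ref{neigh}. Averaging $\varphi_N$ over $\prod_{\ell\mid N}\SL_2(\Z_\ell)$ does not change $I_N$, and produces a combination of $T(\A_f)$-translates of $h\varphi$. By \eqref{ST}, each $I_N(v_i,\cdot)$ is therefore the Petersson product with an element of $S_T(h\varphi)$. Strong approximation for the spin group gives $\gamma\in\SO_V(\Q)$ with $\gamma\varphi=h\varphi$.
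\end{proof}

\subsection{The cuspidal part of the lift}
It remains to verify the hypothesis of Proposition \ref{packet}. We use the Rallis inner product formula in the convergent range \cite{Ra,JL}. Let $\dim V>6$, let $\mathbf f$ be a cusp form on $\SL_2(\A)$, and let $\Psi\in\Sc(V(\A))$. Then the theta lift of $\overline{\mathbf f}$ to $\mathrm O_V(\A)$ defined by $\Psi$ is square integrable, and its squared norm is a positive multiple of the absolutely convergent integral
\begin{equation}\label{rallis}
\int_{\SL_2(\A)}\langle g\Psi,\Psi\rangle\,\overline{\langle g\mathbf f,\mathbf f\rangle}\,dg .
\end{equation}

\begin{lem}\label{inj}
If $Z(v,f)=0$ for all $v\in V$ with $Q(v)>0$, then $f$ is orthogonal to $S_\varphi$.
\end{lem}
\begin{proof}
Let $X_n$ be the quadric $Q=n$. By strong approximation, $X_n(\Q)$ is dense in $X_n(\A_f)$. So $Z(\cdot,f)$ vanishes on $X_n(\A_f)$ for every $n>0$. By \cite{We}, there is a positive measure $\mu_n$ on $X_n(\A_f)$ such that, for all $\varphi'\in\Sc$,
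\[
\int_{\A_f}\langle\nb(b)\varphi',\varphi\rangle\psi(-nb)\,db=\int_{X_n(\A_f)}\varphi'\,\overline\varphi\,d\mu_n .
\]
The function $\langle g\varphi,\varphi\rangle$ is $O(m^{-d})$ on the double coset $K\mb(m)K$, which has volume $O(m^{2+\varepsilon})$. It is therefore integrable on $G$. Integrating first over $\Nc$ gives
\[
\int_G\langle g\varphi,\varphi\rangle\,\overline{a_n(gf)}\,dg=\int_{X_n(\A_f)}Z(x,f)\,\overline{\varphi(x)}\,d\mu_n(x)=0 .
\]
Let $K'\subset G$ be an open compact subgroup fixing $\varphi$ and $f$. On the finite-dimensional space $S_d^{K'}$, the functional $\langle\cdot,f\rangle$ is a finite combination of the $a_n$. As $\langle g\varphi,\varphi\rangle$ is left $K'$-invariant, we deduce that
\[
\int_G\langle g\varphi,\varphi\rangle\,\overline{\langle gf,f\rangle}\,dg=0.
\]
For $\Psi=\Psi_\infty\otimes\varphi$ and the adelic form attached to $f$, this integral is a factor of \eqref{rallis}. So the theta lift vanishes for every $\Psi_\infty$, and in particular for the coefficients of the Kudla--Millson form. Integrating over a compact cycle $C$ gives $\langle\Theta_\varphi(C),f\rangle=0$.
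\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{inj}, Proposition \ref{packet} applies to $S=S_\varphi$. For $T'=\gamma^{-1}T\gamma$, the subspace $S_{T'}(\varphi)=S_T(\gamma\varphi)$ of $S_\varphi$ has trivial orthogonal complement. Hence it equals $S_\varphi$.

Now let $\varphi=\one_{\widehat L}$ with $L$ even unimodular, so that $S_\varphi\subset S_d(\SL_2(\Z))$. The lattice $L$ splits a hyperbolic plane. So for each $n\ge1$ it contains a primitive vector $v_n$ with $Q(v_n)=n$. For $f\in S_d(\SL_2(\Z))$, the definition of $Z$ and M\"obius inversion give
\[
Z(v_n,f)=\sum_{m\ge1}m^{2-2d}\,\overline{a_{m^2n}(f)},\qquad
\overline{a_n(f)}=\sum_{m\ge1}\mu(m)m^{2-2d}Z(v_{m^2n},f).
\]
So Proposition \ref{packet} also applies to $S=S_d(\SL_2(\Z))$, and this space equals $S_\varphi$.
\end{proof}

\begin{rmk}\label{conj}
Let $d\ge6$ and $u\in T(\Q)^+\smallsetminus\{\pm1\}$. By \eqref{ST}, we have $S_T(\varphi-u\varphi)=0$ for every $\varphi$. Take $\varphi$, $v$, $f$ with $Z_\chi\ne0$ as in the proof of Theorem \ref{A}, with $k$ large in Lemma \ref{local}. The function $t\mapsto Z(t^{-1}v,f)$ on $T(\A_f)$ is nonzero, and is supported where $t_\ell$ is close to $\pm1$ for $\ell\in\Sigma$. So it is not $u$-invariant, and the function $Z$ attached to $\varphi-u\varphi$ is nonzero. Proposition \ref{packet} with $S=\C f$ gives $S_{\varphi-u\varphi}\ne0$. Thus Theorem \ref{B} can fail with $T'=T$.
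\end{rmk}

\end{document}
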